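\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\ob}{\bar\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\title{Centerpoints of Nearly Optimal Quality in $O(d^{4.872})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\beta$-centerpoint of $n$ points in $\R^d$ is a point of Tukey depth at least $\beta n$. The best quality that can be guaranteed is $\beta=\frac1{d+1}$. Da Fonseca and Dutta compute quality $\Theta(1/d^2)$ in $O(d^{5.372})$ time. The guarantees obtained from the Forster transform stop at $\frac1{2(d+1)}$, and the known polynomial bound for going further has an exponent above $1000$.

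For every fixed $\eps>0$, we compute a $\frac{1-\eps}{d+1}$-centerpoint with constant probability in $O(d^{4.872})$ time on a real RAM. The bound does not depend on $n$ or on the bit length of the input, and general position is not required.

The main step samples a face of a Minkowski sum of simplices in the Gale dual of $\Otilde(d)$ random input points. After the simplices are rescaled by a convex potential, a normal vector of the face gives many representations of one point that use the sample almost evenly. A second step combines $d^{1+o(1)}$ such points.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a set of $n$ points in $\R^d$. The \emph{Tukey depth} of a point $z$ is the least number of points of $P$ in a closed halfspace that contains $z$. We call $z$ a \emph{$\beta$-centerpoint}, or say that it has \emph{quality} $\beta$, if its depth is at least $\beta n$. Quality $\frac1{d+1}$ is always attainable~\cite{rado}. Equal clusters at the vertices of a simplex show that no more can be promised.

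The first algorithm polynomial in $d$, by Clarkson et al.~\cite{cemst}, reaches quality $\Omega(1/d^2)$ in $\Otilde(d^9)$ time by iterating Radon points. Har-Peled and Jones~\cite{hj} lowered the time to $\Otilde(d^7)$. Da Fonseca and Dutta~\cite{fd} obtained quality $\frac{1-\eps}{4(d+1)(d+2)}$ in $O(d^{3+\omega}\log^3d)$ time, where $\omega$ is the exponent of matrix multiplication. With exact linear programming, quality $\Omega(1/(d\log d\log\log d))$ is possible in weakly polynomial time~\cite{dp,fd}.

Cherapanamjeri~\cite{cher} used the Forster transform to reach $\Omega(1/d)$ up to a small displacement. Dutta and Dutta~\cite{dd} removed the displacement and obtained $\frac{1-\eps}{2(d+1)}$ in $\Otilde(d^{14})$ time. They also showed that their analysis cannot avoid the factor~$2$. Finally, Hajiaghayi~\cite{haj} gave a randomized polynomial algorithm for exact Tverberg partitions of rational points, and hence for quality $\frac1{d+1}$. His conservative bound is $\Otilde(N^{1901}L^{150})$ bit operations, where $N\ge d$ is an internal dimension and $L$ is the input length.

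\subparagraph*{Our contribution.}
We reach the optimal quality up to a factor $1-\eps$, in less time than~\cite{fd} needs for quality $\Theta(1/d^2)$. Let
\[
  \ob:=\max\{\omega,\ \tfrac52-\tfrac{\alpha^*}2,\ \tfrac{13}6\},
\]
where $\alpha^*>0.32$ is the dual exponent of matrix multiplication~\cite{vxxz}. This is an exponent for linear programming to inverse polynomial accuracy (Lemma~\ref{lem:lp}), and $\ob<2.3714$ by~\cite{advxxz}.

\begin{theorem}\label{thm:main}
Let $P$ be any set of $n$ points in $\R^d$, and let $\eps,\varphi\in(0,\frac12)$. One can compute a point that is a $\frac{1-\eps}{d+1}$-centerpoint of $P$ with probability at least $1-\varphi$ in time
\[
  d^{5/2+\ob+o(1)}\cdot\poly\bigl(\tfrac1\eps,\log\tfrac1\varphi\bigr).
\]
For constant $\eps$ and $\varphi$ this is $O(d^{4.872})$.
\end{theorem}

The algorithm is strongly polynomial in the sense of~\cite{fd}: its number of real RAM operations does not depend on the bit length of the input. Table~\ref{tab:comparison} compares it with earlier algorithms.

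\begin{table}[t]
\centering
\caption{Centerpoint algorithms polynomial in $d$, for constant $\eps$ and $\varphi$.}\label{tab:comparison}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
Algorithm & Quality & Time & Strong\\
\midrule
Har-Peled, Jones~\cite{hj} & $\frac{1-\eps}{(d+2)^2}$ & $O(d^{6.372})$ & yes\\[3pt]
da Fonseca, Dutta~\cite{fd} & $\frac{1-\eps}{4(d+1)(d+2)}$ & $O(d^{5.372})$ & yes\\[3pt]
da Fonseca, Dutta~\cite{fd} & $\Omega\bigl(\frac1{d\log d\log\log d}\bigr)$ & $\Otilde(d^2)$ exact LPs & no\\[3pt]
Dutta, Dutta~\cite{dd} & $\frac{1-\eps}{2(d+1)}$ & $\Otilde(d^{14})$ & yes\\[3pt]
Hajiaghayi~\cite{haj} & $\frac1{d+1}$ & $\Otilde(N^{1901}L^{150})$ & no\\[3pt]
Theorem~\ref{thm:main} & $\frac{1-\eps}{d+1}$ & $O(d^{4.872})$ & yes\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph*{One layer of gates.}
Call a halfspace \emph{bad} if it contains fewer than $\frac{1-\eps}{d+1}n$ points of $P$. As in~\cite{dp,fd}, we use a \emph{gate}: a procedure that draws a small sample and returns a point that is deep in the sample. Our gate draws $k(d+1)$ points, with $k=O(\eps^{-2}\log d)$, and returns a point of depth $(1-\eps/2)k$ among them. A fixed bad halfspace therefore contains its output only with probability $1/\poly(d)$. It follows that even a crude centerpoint of the \emph{distribution} of gate outputs avoids all bad halfspaces. We find such a point from $d^{1+o(1)}$ outputs, although approximating the measures of all halfspaces would take about $d^2$.

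\subparagraph*{Balanced faces of a Minkowski sum.}
To build the gate, we give each sample point a simplex with $r$ vertices in a Gale dual space. A normal vector of the Minkowski sum of these simplices yields $r$ convex representations of a single point. The larger the face that a simplex contributes, the fewer representations use its sample point. For a random face, these dimensions are concentrated, because volume is log-concave in the sizes of the simplices. Their means can be balanced by descent, because volume is also log-convex in the \emph{logarithms} of the sizes. The sampling and the descent need only low precision. Exact arithmetic matters when we finally identify the face.

The tensor construction goes back to Sarkaria~\cite{sarkaria}. The link between colorful configurations and Minkowski sums is due to Adiprasito et al.~\cite{abppps}, and Hajiaghayi~\cite{haj} balances mixed volumes of Gale triangles to initialize his pivoting walk. Our algorithm uses large simplices and concentration in place of a walk.

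\subparagraph*{Remarks.}
(i) The gain in time over~\cite{fd} holds for every value of $\omega$. With the bound $\omega\le9/4$ of the preprint~\cite{openai}, the two exponents become $5.25$ and $4.84$.
(ii) We do not reach quality exactly $\frac1{d+1}$, and we do not bound the bit length of intermediate numbers.
(iii) The natural target is quality $\frac{1-\eps}{d+1}$ in $\Otilde(d^\omega)$ time, which we leave open. We lose a factor $d$ to the number of gates and a factor $d^{3/2}$ to sampling a face.

\subparagraph*{Organization.}
Section~\ref{sec:prelim} fixes the model and recalls tools. Section~\ref{sec:flat} computes weights that bound all leverage scores. Section~\ref{sec:gate} contains the main construction. Section~\ref{sec:crude} finds crude centerpoints from few samples, and Section~\ref{sec:together} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We use a real RAM with square roots that can draw a uniform real, a Gaussian, or a uniform index of $P$ in constant time. Kernels, projections, and orthonormal bases in dimension $N$ take $N^{\omega+o(1)}$ time. The letter $C$ denotes sufficiently large absolute constants. In Sections~\ref{sec:flat}--\ref{sec:crude}, $n$ is the length of the list at hand, and other notation is local to each section.

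The \emph{lift} of $p\in\R^d$ is $(p,1)$. A nonzero nonnegative combination of lifts is a positive multiple of the lift of a point, which it \emph{represents}. Closed halfspaces correspond to homogeneous inequalities $\ip a\cdot\ge0$ on lifts.

For a positive semidefinite matrix $M$, let $\|u\|_M^2:=\sup\{\ip au^2:a^\top Ma\le1\}$. This equals $u^\top M^+u$ on the range of $M$ and is infinite elsewhere. It decreases when $M$ grows.

We use the following matrix Chernoff bound~\cite{tropp}. Let $x_i\in\R^D$ be independent with $\|x_i\|^2\le\tau$, and let $A=\sum_ix_ix_i^\top$. If $\E A=I$ then $A\succeq I/2$, and if $\E A\preceq I$ then $A\preceq2I$, each with probability at least $1-De^{-1/(8\tau)}$.

\subsection{Linear Programming}

\begin{lemma}[\cite{cls,vdb}]\label{lem:lp}
Let $\min\{\ip cz:Az=b,\ z\ge0\}$ be a feasible linear program with $N$ variables, where $A$ has full row rank. Suppose that the entries of $A,b,c$ and of all feasible points are at most $X\ge N$ in absolute value. In time $N^{\ob+o(1)}\poly(\log X)$ one can compute $z\ge0$ with $\|Az-b\|_1\le1/X$ and with cost at most the optimum plus $1/X$.
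\end{lemma}

\subsection{Sampling}

The next lemma is the proximal sampler of~\cite{lst,ccsw} with the rejection step of~\cite{fyc}. We recall the argument because our evaluations are inexact.

\begin{lemma}\label{lem:sampler}
Let $U\ge0$ be convex on $\R^m$, with $U(0)=0$ and $b$-Lipschitz gradient, $b\ge1$. Suppose that the density proportional to $e^{-U}$ has $\E\|x\|^2\le R$, where $R\ge1$. Let $X\ge\max\{2,m,b,R,1/\delta\}$. One can sample within total variation distance $\delta$ of this density using $O(bR\sqrt m\,\delta^{-2}\log^2X)$ evaluations of $U$ and $\nabla U$, at points of norm $X^{O(1)}$ and to accuracy $X^{-C}$.
\end{lemma}

\begin{proof}
Start at $x=0$. In each step draw $y\sim N(x,\eta I)$, and then draw the new $x$ with density proportional to $\exp(-U(x)-\|x-y\|^2/2\eta)$. After $k$ steps, the Kullback--Leibler divergence from the target is at most $R/(k\eta)$~\cite[Theorem~2]{ccsw}. We take $\eta=1/(Cb\sqrt m\ln X)$. By Pinsker's inequality, $O(R/(\eta\delta^2))$ steps suffice.

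For the second draw, find its mode $\hat x$ by iterating the contraction $x\mapsto y-\eta\nabla U(x)$. The required law is $N(\hat x,\eta I)$ reweighted by $e^{-f}$, where $f(x)=U(x)-\ip{\nabla U(\hat x)}x$. On a ball around $\hat x$ of radius $\varrho=O(\sqrt{\eta m\ln X})$ we have $\|\nabla f\|\le b\varrho$. Hence $f$ agrees there with a $b\varrho$-Lipschitz function $\tilde f\le f$.

Let $\zeta$ be any fixed negative power of $X$. For suitable constants, Gaussian concentration shows that $T=\{x:|f(x)-\E\tilde f|\le\frac14\}$ has Gaussian measure at least $1-\zeta$, and that $\E\exp(2(\E\tilde f-f))\le2$. By Cauchy--Schwarz, the required law gives mass $O(\sqrt\zeta)$ to the complement of $T$.

Now draw $x,x'\sim N(\hat x,\eta I)$ and accept $x$ with probability $\min\{1,\frac12e^{f(x')-f(x)}\}$. For $x,x'\in T$ this probability lies in $[0.3,0.9]$. So $O(\log X)$ trials give the required law up to error $O(\sqrt\zeta)$. Errors of size $X^{-C}$ change the center of the Gaussian and the acceptance probabilities by $X^{-C+O(1)}$, which is negligible over all steps. Finally $\|\hat x\|\le\|y\|$, so with high probability all points have norm $X^{O(1)}$.
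\end{proof}

\section{Flat Weights}\label{sec:flat}

Let $u_1,\dots,u_n\in\R^D$ have masses $\mu_i>0$, which equal $1$ unless stated otherwise. For weights $w\ge0$ put $\Sigma(w):=\sum_i\mu_iw_iu_iu_i^\top$. The \emph{leverage} of $u_i$ is $\|u_i\|^2_{\Sigma(\one)}$. For a set $V$ of indices let $\lev(V):=\sum_{i\in V}\mu_i\|u_i\|^2_{\Sigma(\one)}\le D$. We call $w$ \emph{$\tau$-flat} if
\[
  w_iu_iu_i^\top\preceq\tau\,\Sigma(w)\qquad\text{for all }i,
\]
that is, if the vectors $\sqrt{w_i}\,u_i$ all have leverage at most $\tau$. Such weights are a one-sided form of the Forster transform; see Cohen et al.~\cite{clmmps}.

Flatness is preserved by scaling, limits, and coordinatewise maxima. So there is a largest $\tau$-flat vector $w^\tau\le\one$. In the same way, for $\lambda>0$ there is a largest $w^{\tau,\lambda}\le\one$ with $w_i\|u_i\|^2_{\lambda I+\Sigma(w)}\le\tau$ for all $i$. It is positive. By maximality, equality holds wherever $w_i<1$. It decreases to $w^\tau$ as $\lambda\downarrow0$.

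\begin{lemma}\label{lem:capped}
The set $V=\{i:w^\tau_i<1\}$ satisfies $\tau\mu(V)\le\lev(V)$.
\end{lemma}

\begin{proof}
For small $\lambda$, the set $V$ is also where $w^{\tau,\lambda}<1$. Let $M=\lambda I+\Sigma(w^{\tau,\lambda})$ and $M_0=\lambda I+\sum_{i\notin V}\mu_iu_iu_i^\top$. Then
\[
  \tau\mu(V)=D-\tr(M^{-1}M_0)\le D-\tr\bigl((\lambda I+\Sigma(\one))^{-1}M_0\bigr)\le\lev(V).\qedhere
\]
\end{proof}

The entries of $w^\tau$ may be arbitrarily small. To find their order of magnitude, we use the classical representation of a matroid union by generic tensor products.

\begin{lemma}\label{lem:flat}
Suppose that all masses are $1$, and let $\tau,\eps,\delta\in(0,1]$. With probability at least $1-\delta$ one can compute $(1+\eps)\tau$-flat weights $w$ with $w^\tau\le w\le\one$, in time $(n+D)^{1+\omega+o(1)}\poly(\frac1{\eps\tau},\log\frac2\delta)$.
\end{lemma}

\begin{proof}
Replace $\eps$ by $\eps/7$, so that $(1+7\eps)\tau$-flat weights suffice. Put $\tau'=(1+5\eps)\tau$, $p=\lceil C\ln(2n)/(\eps^2\tau)\rceil$, $k=\lceil(1+2\eps)\tau p\rceil$, $N=nk+Dp$, and $\Lambda=CN\ln(N/\delta)$.

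Draw independent standard Gaussians $\gamma_{il}\in\R^p$ for $i\in[n]$ and $l\in[k]$. Let $\Pi$ be the orthogonal projector onto the space of linear dependences among the vectors $u_i\otimes\gamma_{il}$, and let $\kappa_i:=\sum_l\Pi_{il,il}\le k$. We claim that with probability $1-\delta$,
\begin{equation}\label{eq:coarse}
  w^\tau\le e^\Lambda\kappa,\qquad\text{and some $\tau'$-flat $w^\circ$ satisfies }e^{-\Lambda}\kappa\le w^\circ\le\kappa.
\end{equation}

\emph{Patterns.}
A \emph{pattern} consists of bases $B_1,\dots,B_p$ of a common subspace, chosen from the $u_i$ and the standard basis of $\R^D$. Some occurrences of each $u_i$ carry distinct labels $(i,l)$. The square matrix of the pattern has a column $y\otimes e_j$ for each $y\in B_j$, with $e_j$ replaced by $\gamma_{il}$ if the occurrence has label $(i,l)$.

The determinant is a homogeneous multilinear polynomial in the Gaussian coordinates, and one of its coefficients is $\pm\prod_j\det B_j$. A standard Gaussian $g$ satisfies $\E|ag+b|^{-1/2}\le2|a|^{-1/2}$. Applying this to one variable at a time gives $\E|\det|^{-1/2}\le2^N\prod_j|\det B_j|^{-1/2}$. There are $e^{O(N\log N)}$ patterns. So with probability $1-\delta$ all of them satisfy
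\[
  |\det|\ge e^{-O(N\log(N/\delta))}\prod_j|\det B_j|,
\]
and all $\|\gamma_{il}\|$ are at most $\poly(N/\delta)$. The displayed inequality is unaffected by rescaling the vectors or changing coordinates.

Suppose that, after such changes, some of these vectors $y$ satisfy $\sum yy^\top=I$ on their span. Draw $p$ independent bases, each with probability $(\det B)^2$. By Cauchy--Binet this is a probability distribution, and $y$ is chosen with probability $\|y\|^2$. By Chernoff bounds, some outcome has all of the following properties:
\begin{itemize}
\item every $(\det B_j)^2$ is at least $1/(4p(n+D)^D)$;
\item every rescaled $u_i$ with $\|y\|^2\le\tau$ occurs fewer than $k$ times;
\item every rescaled $u_i$ with $\|y\|^2\ge\tau'$ occurs at least $k$ times.
\end{itemize}
Every pattern on these bases has least singular value at least $e^{-\Lambda/4}$.

\emph{Proof of~\eqref{eq:coarse}.}
First take the vectors $y_i=\sqrt{w_i^\tau}\,u_i$ and label all their occurrences, leaving the labels $(i,k)$ unused. Then $y_i\otimes\gamma_{ik}$ is a combination of the columns of the pattern. Since $w^\tau\le\one$, this gives a dependence of norm at most $e^{\Lambda/2}$ whose entry at $(i,k)$ is $\sqrt{w_i^\tau}$. Hence $\kappa_i\ge e^{-\Lambda}w^\tau_i$.

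Next let $w=w^{\tau',\lambda}$ for the vectors $\sqrt{\kappa_i}\,u_i$, and let $V=\{i:w_i<1\}$. Take the vectors $y_i=\sqrt{w_i\kappa_i}\,u_i$ together with $\sqrt\lambda$ times the standard basis. Label $k$ occurrences of each $i\in V$. A dependence of norm $1$ has entries $\sqrt{\kappa_i}\,a_{il}$ with $|a_{il}|\le1$, and so
\[
  \sum_{i\in V,\,l}a_{il}w_i^{-1/2}\,y_i\otimes\gamma_{il}=-\sum_{i\notin V,\,l}a_{il}\,y_i\otimes\gamma_{il}.
\]
Thus $|a_{il}|w_i^{-1/2}\le e^{\Lambda/4}\poly(N/\delta)$ for $i\in V$. Each $i\in V$ has $\kappa_i>0$, so some such dependence has $a_{il}^2\ge1/k$ for some $l$. Hence $w_i\ge e^{-\Lambda}$. Let $\lambda\downarrow0$ and put $w_i^\circ=w_i\kappa_i$.

\emph{Refinement.}
Let $h_i(w):=\|u_i\|_{\Sigma(w)}^{-2}=\inf\{a^\top\Sigma(w)a:\ip a{u_i}=1\}$. The map $h$ is monotone, homogeneous, and superadditive, and $\tau'$-flatness means $w\le\tau'h(w)$. Iterate
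\[
  w^{(0)}=\min\{\one,e^\Lambda\kappa\},\qquad w^{(j+1)}=\min\{w^{(j)},\tau'h(w^{(j)})\}.
\]
A $\tau'$-flat vector below $w^{(0)}$ stays below all iterates. This applies to $w^\tau$ and to $w^\circ/k\ge e^{-2\Lambda}w^{(0)}/k$. Choose $T=O(\Lambda/\eps)$ with $(1+\eps)^T\ge ke^{2\Lambda}$, so that $(1+\eps)^Tw^{(T)}\ge w^{(0)}$. For $\bar w=\sum_{j=1}^T(1+\eps)^jw^{(j)}$ we get
\[
  \tau'h(\bar w)\ge\tau'h\Bigl(\sum_{j=0}^{T-1}(1+\eps)^jw^{(j)}\Bigr)\ge\sum_{j=0}^{T-1}(1+\eps)^jw^{(j+1)}=\frac{\bar w}{1+\eps}.
\]
So $\bar w$ is $(1+7\eps)\tau$-flat. We output $\bar w/\sum_{j=1}^T(1+\eps)^j$, which lies between $w^\tau$ and $\one$. The projector and each of the $T$ iterations take $N^{\omega+o(1)}$ time.
\end{proof}

\section{Balanced Representations}\label{sec:gate}

\begin{proposition}\label{prop:balanced}
Let $u_1,\dots,u_n$ span $\R^D$ and have leverage at most $\tau\le\frac12$. Let $\eps,\delta\in(0,\frac14]$, $L=\ln\frac n{\eps\delta}$, and $r=\lceil CL/(\eps\tau)^2\rceil$. With probability at least $1-\delta$, in time $n^{3/2+\ob+o(1)}\poly(r)$, one can compute a nonzero matrix $\alpha\in\R_{\ge0}^{n\times r}$ such that
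\begin{enumerate}
\item $\sum_i\alpha_{ij}u_i$ does not depend on $j$, and
\item every row of $\alpha$ has at most $(1+4\eps)\tau r$ nonzero entries.
\end{enumerate}
\end{proposition}

\subparagraph*{The Minkowski sum.}
Let $g_1,\dots,g_n\in\R^{n-D}$ be a Gale dual of the $u_i$, that is, the columns of a matrix whose rows form a basis of their linear dependences. No $g_i$ vanishes, since $\tau<1$. Let $H=\{h\in\R^r:\sum_jh_j=0\}$, and let $\Delta\subset H$ be the simplex with vertices $e_j-\one/r$. It lies between the balls of radii $1/r$ and $1$ of $H$.

Put $\X=\R^{n-D}\otimes H$ and $m=\dim\X$. Since $D\le\tau n$, we have $m\ge nr/4$. For $t\in\R^n$ define
\[
  \pi_t:H^n\to\X,\quad\pi_t(h)=\sum_ie^{-t_i}g_i\otimes h_i,\qquad K_t=\pi_t(\Delta^n).
\]
Give $\X$ the Euclidean norm $\|x\|_t=\min\{\|h\|:\pi_t(h)=x\}$. With $b_0=4r^4$, define
\[
  U_t(x)=\tfrac{b_0}2\dist_t(x,K_t)^2,\qquad Z(t)=\int_\X e^{-U_t(x)}\,dx,\qquad F(t)=\ln Z(t)+(r-1)\sum_it_i.
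\]
Up to normalization, $Z$ is the Wills functional of a dilate of $K_t$~\cite{hadwiger}. Let $\nu_t$ be the distribution with density $e^{-U_t}/Z(t)$. Let $\xi(x)\in H^n$ be the shortest vector with $x-\pi_t(\xi)\in K_t$. The \emph{load} of row $i$ is
\[
  \ell_i(t):=r-1-b_0\,\E_{\nu_t}\max_j\xi_{ij}(x).
\]

\subparagraph*{Parameters.}
The target load is $\theta=(1+2\eps)\tau r$. The step size is $\sigma=\ln(1+1/r)$, which keeps every $e^{t_i}$ rational, and the range is $M=\sigma r^3$. Since $\tau\ge1/n$, we have $\ln r=O(L)$. For $t\in[-M,0]^n$, call row $i$ \emph{$a$-violated} if
\[
  \ell_i>\theta+a\ \text{ and }\ t_i>-M,\qquad\text{or}\qquad\ell_i<\theta-a\ \text{ and }\ t_i<0.
\]

\begin{algorithm}[t]
\caption{\textsc{Balance}$(u_1,\dots,u_n)$}\label{alg:balance}
\begin{algorithmic}[1]
\State $t\gets0$
\For{$j=0,\dots,\lfloor\log_2n\rfloor$}
  \For{at most $2r^4+1$ iterations}
    \State estimate every $\ell_i(t)$ within $\pm1$
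    \State select the rows that are $(20j+19)$-violated according to the estimates
    \State \textbf{if} at most $n/2^{j+1}$ rows are selected \textbf{then} leave the inner loop
    \State lower $t_i$ by $\sigma$ for selected rows of high load; raise it by $\sigma$ for those of low load
  \EndFor
\EndFor
\For{$\lceil30r\ln(2/\delta)\rceil$ attempts}
  \State draw $x$ approximately from $\nu_t$ and compute $\alpha$ from $x$ as in Section~\ref{sec:exact}
  \State \textbf{if} $\alpha$ has the properties in Proposition~\ref{prop:balanced} \textbf{then return} $\alpha$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Overview of the Analysis}

Algorithm~\ref{alg:balance} first balances the loads and then samples a face. Lemma~\ref{lem:potential} shows that $F$ is convex and that $\ell$ is nearly its gradient. Lemma~\ref{lem:compare} compares $F$ with a log-determinant, which is where the bound on the leverage enters. Together they show that the descent makes all loads small (Lemma~\ref{lem:descent}). Lemma~\ref{lem:cell} bounds the dimensions of a random face in terms of the loads. Lemma~\ref{lem:exact} finds the corresponding normal vector exactly.

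\subsection{The Potential}

Fix $t$. For $\rho,b\in\R^n_{>0}$ let
\[
  U_{\rho,b}(x)=\min\Bigl\{\tfrac12\sum_ib_i\|\xi_i\|^2:x=\pi_t(h+\xi),\ h_i\in\rho_i\Delta\Bigr\},\qquad W(\rho,b)=\int_\X e^{-U_{\rho,b}}.
\]
The minimizing $\xi$ is unique. With exponentials taken coordinatewise, $Z(t+s)=W(e^{-s},b_0e^{2s})$.

\begin{lemma}\label{lem:wills}
Let $x$ have density proportional to $e^{-U_{\rho,b}}$.
\begin{enumerate}
\item $W(\cdot,b)$ is a log-concave polynomial with nonnegative coefficients, of degree at most $r-1$ in each variable.
\item $\partial_{\rho_i}\ln W=b_i\,\E\max_j\xi_{ij}$ and $\partial_{b_i}\ln W=-\frac12\E\|\xi_i\|^2$.
\item If $\rho_i\sqrt{b_i}\ge r^2$, then $\Pr[\sqrt{b_i}\|\xi_i\|\ge y]\le e^{y-y^2/2}$ for all $y\ge0$, and $b_i\,\E\|\xi_i\|^2\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $U_{\rho,b}$ is half the squared distance to $K(\rho)=\pi_t(\prod_i\rho_i\Delta)$ in a Euclidean norm with unit ball $B$. Therefore $W=\int_0^\infty\vol(K(\rho)+yB)\,ye^{-y^2/2}\,dy$. The expansion into mixed volumes~\cite{schneider} gives the polynomial. Since $U_{\rho,b}(x)$ is jointly convex in $(x,\rho)$, Pr\'ekopa's theorem~\cite{prekopa} gives log-concavity.

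By duality, $U_{\rho,b}(x)$ is the maximum over $\zeta\in\X$ of
\[
  \ip\zeta x-\sum_i\rho_i\max_j(\pi_t^\top\zeta)_{ij}-\sum_i\frac{\|(\pi_t^\top\zeta)_i\|^2}{2b_i}.
\]
The maximizer is unique and satisfies $(\pi_t^\top\zeta)_i=b_i\xi_i$. Differentiating gives item~2.

For item~3, increase $\rho_i$ by $ra$. The new simplex contains the $a$-neighborhood of the old one. So $U_{\rho,b}(x)$ drops by at least $b_ia^2/2$ whenever $\|\xi_i\|\ge a$. By item~1, $W$ grows by a factor at most $(1+ra/\rho_i)^{r-1}$. Hence $\Pr[\|\xi_i\|\ge a]\,e^{b_ia^2/2}\le e^{r^2a/\rho_i}$. Taking $a=y/\sqrt{b_i}$ gives the tail bound. The second moment is at most $4+\int_2^\infty2ye^{y-y^2/2}\,dy<8$.
\end{proof}

In particular,
\begin{equation}\label{eq:load}
  r-1-\ell_i(t)=\partial_{\rho_i}\ln W(\one,b_0\one)\in[0,r-1].
\end{equation}

\begin{lemma}[Potential]\label{lem:potential}
For all $t$ and $s$,
\begin{align}
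  F(t+s)&\ge F(t)+\ip{\ell(t)}s-8\|s\|_1,\label{eq:lower}\\
  F(t+s)&\le F(t)+\ip{\ell(t)}s+8\|s\|_1+r\|s\|_2^2\qquad\text{if }\|s\|_\infty\le\tfrac12.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Let $\|s\|_\infty\le\frac12$. Item~3 of Lemma~\ref{lem:wills} applies to $\rho=e^{-s}$ and every $b$ between $b_0\one$ and $b_0e^{2s}$. With item~2 it gives $\ln Z(t+s)\le\ln W(e^{-s},b_0\one)+8\|s\|_1$. By log-concavity and~\eqref{eq:load},
\[
  \ln W(e^{-s},b_0\one)\le\ln Z(t)+\sum_i(r-1-\ell_i)(e^{-s_i}-1).
\]
Since $e^{-s_i}-1\le-s_i+s_i^2$, inequality~\eqref{eq:upper} follows.

Next we show that $F$ is convex, by a transport argument in the spirit of~\cite{adm}. We have $U_t(x)=\min\{\sum_if(h_i):\pi_t(h)=x\}$, where $f=\frac{b_0}2\dist(\cdot,\Delta)^2$. Suppose first that $f$ is instead smooth and strongly convex with bounded Hessian. Let $f^*$ be its Legendre transform, and put $h_i(\zeta)=\nabla f^*((\pi_t^\top\zeta)_i)$. The map
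\[
  \zeta\mapsto\pi_{t+s}(h(\zeta))=\nabla_\zeta\sum_ie^{-s_i}f^*\bigl((\pi_t^\top\zeta)_i\bigr)
\]
is a diffeomorphism of $\X$. Its Jacobian matrix is $\sum_ie^{-s_i}A_i(\zeta)$, where the $A_i(\zeta)\succeq0$ do not depend on $s$. Hence
\[
  Z(t+s)\ge\int_\X e^{-\sum_if(h_i(\zeta))}\det\Bigl(\sum_ie^{-s_i}A_i(\zeta)\Bigr)\,d\zeta.
\]
Equality holds at $s=0$, where $h(\zeta)$ satisfies the optimality conditions for $U_t$. By Cauchy--Binet the right side is a polynomial in the $e^{-s_i}$ with nonnegative coefficients, so its logarithm is convex in $s$. Thus $\ln Z$ has a touching convex minorant at every point, and is convex.

The actual $f$ is a limit from above of such functions: convolve it with a narrow Gaussian and add a small multiple of $\|h\|^2$. Convexity passes to the limit by dominated convergence. Finally, \eqref{eq:upper} shows that every subgradient of $F$ at $t$ is within $8$ of $\ell(t)$ in each coordinate. This gives~\eqref{eq:lower}.
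\end{proof}

Let $G(t):=\ln\det\sum_ie^{2t_i}u_iu_i^\top$.

\begin{lemma}[Comparison]\label{lem:compare}
Changing one coordinate of $t$, by any amount, changes $F-\frac{r-1}2G$ by $O(r\ln(nr))$.
\end{lemma}

\begin{proof}
Let $B_t$ be the unit ball of $\|\cdot\|_t$. Its volume is proportional to $\det(\sum_ie^{-2t_i}g_ig_i^\top)^{(r-1)/2}$. Complementary maximal minors of $(g_i)$ and $(u_i)$ are proportional up to sign. So Cauchy--Binet shows that $F-\frac{r-1}2G$ equals $\ln(Z(t)/\vol B_t)$ plus a constant.

Fix $i$ and let $E=g_i\otimes H$, a subspace of dimension $r-1$. The minimum of $U_t$ on a coset of $E$ does not depend on $t_i$. Neither does the image of $B_t$ in $\X/E$. Since $B_t$ is an ellipsoid, $\vol B_t/\vol(B_t\cap E)$ does not depend on $t_i$ either.

Let $x_0$ minimize $U_t$ on a coset, and let $p_0$ be its nearest point in $K_t$. In the inner product of $\|\cdot\|_t$, the vector $x_0-p_0$ is orthogonal to $E$ and is an outer normal of $K_t$ at $p_0$. The diameter of $K_t$ is at most $2\sqrt n$. Hence, for $v\in E$,
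\[
  \tfrac{b_0}2\max\{0,\|v\|_t-2\sqrt n\}^2\le U_t(x_0+v)-U_t(x_0)\le\tfrac{b_0}2\|v\|_t^2.
\]
The integral of $e^{-U_t}$ over the coset is therefore $e^{-U_t(x_0)}\vol(B_t\cap E)$ up to a factor $(nr)^{O(r)}$. Integrating over the cosets proves the lemma.
\end{proof}

\subsection{Balancing the Loads}

\begin{lemma}[Descent]\label{lem:descent}
If all estimates are correct, the first part of Algorithm~\ref{alg:balance} ends with $\ell_i(t)\le(1+3\eps)\tau r$ for every $i$.
\end{lemma}

\begin{proof}
Let $\Phi(t)=F(t)-\theta\sum_it_i$. We show by induction that at the start $t^0$ of phase $j$, at most $n/2^j$ rows are $20j$-violated. This is trivial for $j=0$.

Suppose that phase $j$ has made $k$ moves of single coordinates and has reached $t$. Each selected row is truly $(20j+18)$-violated. By~\eqref{eq:upper} and $r\sigma\le1$,
\[
  \Phi(t^0)-\Phi(t)\ge(20j+9)\sigma k.
\]
Now apply~\eqref{eq:lower} at $t^0$. The rows that are $20j$-violated there have $|\ell_i-\theta|\le r$ and move by at most $M$. Hence
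\[
  \Phi(t^0)-\Phi(t)\le(20j+8)\sigma k+rMn/2^j.
\]
So $k\le r^4n/2^j$, and one of the first $2r^4+1$ iterations selects at most $n/2^{j+1}$ rows. All $20(j+1)$-violated rows are among them, which completes the induction. At the end no row is $a$-violated, where $a=20(\lfloor\log_2n\rfloor+1)\le\eps\tau r-8$.

It remains to show that no $t_i$ equals $-M$. For $y\ge0$ let $s_i=\max\{0,-y-t_i\}$ and $A(y)=\sum_is_i$. Every row with $s_i>0$ has $\ell_i\ge\theta-a$, so~\eqref{eq:lower} gives
\[
  F(t+s)-F(t)\ge(1+\eps)\tau r\,A(y).
\]
The function $G$ is convex by Cauchy--Binet. It is also submodular, because its mixed second derivatives are nonpositive. Its partial derivatives at $-y\one$ are twice the leverages. The vectors $t+s$ and $-y\one-s$ are the coordinatewise maximum and minimum of $t$ and $-y\one$. Therefore
\[
  G(t+s)-G(t)\le G(-y\one)-G(-y\one-s)\le2\tau A(y).
\]
For almost every $y$, the vector $s$ has $-A'(y)$ nonzero entries. Lemma~\ref{lem:compare} now gives $A(y)\le-\lambda A'(y)$ with $\lambda=O(\ln(nr)/(\eps\tau))$. Hence $A(M-1)\le nMe^{-(M-1)/\lambda}<1$, because $M\ge r^2/2$. So every $t_i>-M$, and every $\ell_i\le\theta+a$.
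\end{proof}

\subsection{A Polyhedral Model}\label{sec:model}

We approximate squares by small linear programs, using the sawtooth construction of Yarotsky~\cite{yarotsky}. Let $T$ be the polytope of all $(y_0,\dots,y_q)$ with
\[
  0\le y_0\le1,\qquad0\le y_k\le\min\{2y_{k-1},\,2-2y_{k-1}\}\quad(1\le k\le q),
\]
and give it the cost $y_0-\sum_{k\ge1}4^{-k}y_k$. For $a(y)=y-y^2$ we have $4a(y_{k-1})\ge y_k+a(y_k)$, with equality when $y_k$ is as large as possible. By telescoping, the cost is at least $y_0^2$, and for each $y_0$ it can be made at most $y_0^2+4^{-q}$.

Let $Q$ be the product of $n$ standard simplices of $\R^r$ and $2nr$ copies of $T$. With slack variables, $Q$ is given by linear equations in $N=O(nrq)$ nonnegative variables, all at most $2$. A point $z\in Q$ specifies a matrix $h\in\R^{n\times r}$ through the simplices, and matrices $\xi^+,\xi^-$ through the coordinates $y_0$. Define the linear map $Az=\pi_t(h+\xi^+-\xi^-)$, where each row is first projected onto $H$. Let $\ip cz$ be $b_0/2$ times the total cost of the copies of $T$, and let
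\begin{equation}\label{eq:model}
  \tilde U(x)=\min\{\ip cz:z\in Q,\ Az=x\}.
\end{equation}
Then $\tilde U\ge U_t$. Moreover, $\tilde U(x)\le U_t(x)+b_0nr4^{-q}$ if all $\|\xi_i(x)\|\le1$. By item~3 of Lemma~\ref{lem:wills}, some $q=O(L)$ gives
\begin{equation}\label{eq:close}
  \int_\X e^{-\tilde U}\ge\bigl(1-\tfrac1{200r}\bigr)Z(t).
\end{equation}
So the distribution $\tilde\nu$ with density proportional to $e^{-\tilde U}$ is within total variation distance $\frac1{200r}$ of $\nu_t$.

\begin{lemma}\label{lem:draw}
One can sample within total variation distance $1/\poly(r)$ of $\nu_t$ in time $n^{3/2+\ob+o(1)}\poly(r)$. In the same time one can estimate all $\ell_i(t)$ within $\pm1$, with failure probability at most $e^{-r}$.
\end{lemma}

\begin{proof}
Use orthonormal coordinates for $\|\cdot\|_t$. Then $\pi_t$ has orthonormal rows, so its entries are bounded by $1$ whatever the input is.

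To evaluate $U_t$ at $x$, use~\eqref{eq:model} with $\xi^\pm$ scaled by $\|x\|_t+1$ and with a suitable $q=O(L)$. Solve it by Lemma~\ref{lem:lp} and normalize the rows of $h$. This gives a point of $K_t$ whose squared distance from $x$ is optimal up to $e^{-CL}$. By strong convexity, it is within $e^{-CL/2}$ of the nearest point. This determines $U_t(x)$, $\nabla U_t(x)$, and $\xi(x)$ to the accuracy needed in Lemma~\ref{lem:sampler}.

The gradient of $U_t$ is $b_0$-Lipschitz, and $\E\|x\|_t^2\le2n+2\,\E\|\xi\|^2\le3n$. So one sample takes $n^{3/2}\poly(r)$ evaluations.

To estimate $\ell_i$, truncate $b_0\max_j\xi_{ij}$ at $r^3$. By item~3 of Lemma~\ref{lem:wills}, this changes its mean by less than $\frac14$. Average it over $Cr^7$ independent samples, each within total variation distance $\frac1{4r^3}$ of $\nu_t$, and apply Hoeffding's inequality.
\end{proof}

\subsection{The Exact Normal Vector}\label{sec:exact}

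Fix the final $t$ of Lemma~\ref{lem:descent}. For the analysis, break ties in~\eqref{eq:model} by adding an infinitesimal generic vector to $c$. The optimum $z^*(x)$ is then unique. The optimal points form the union of those faces of $Q$ that minimize the perturbed $c-A^\top\zeta$ for some $\zeta\in\X$. The map $A$ is a bijection from this union to $A(Q)$, as in a fine mixed subdivision~\cite{hs}.

For almost every $x\in A(Q)$, the point $z^*(x)$ lies in the relative interior of such a face $S$ of dimension $m$. Write $S_i$ for the factor of $S$ in the $i$-th simplex.

\begin{lemma}[Random face]\label{lem:cell}
There is a number $\eta=e^{-O(L)}$, depending only on $n$, $r$, and $q$, such that the following hold together with probability at least $\frac1{23r}$ for $x\sim\tilde\nu$:
\begin{enumerate}
\item $x\notin K_t$;
\item $r-1-\dim S_i\le(1+4\eps)\tau r$ for all $i$;
\item every nonzero coordinate of $z^*(x)$ is at least $\eta$.
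\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta=(b_0n)^{-1/2}$. Then $U_t\le\frac12$ on $(1+\vartheta)K_t$, so
\[
  Z(t)\ge(1+m\vartheta/2)\vol K_t\ge\bigl(1+\tfrac1{16r}\bigr)\vol K_t.
\]
Hence item~1 has probability at least $\frac1{17r}-\frac1{200r}$.

Scale the $i$-th simplex of $Q$ by $\rho_i>0$. This does not change the normal fan, so the corresponding faces subdivide the new image. The integral of $e^{-\tilde U}$ over the cell $A(S)$ is multiplied by $\rho_i^{\dim S_i}$. The new $\tilde U$ is at least $U_{\rho,b_0\one}$, where the other entries of $\rho$ are $1$. By~\eqref{eq:close}, log-concavity, and~\eqref{eq:load},
\[
  \E_{\tilde\nu}\,\rho_i^{\dim S_i}\le\frac{2W(\rho,b_0\one)}{W(\one,b_0\one)}\le2\exp\bigl((\rho_i-1)(r-1-\ell_i)\bigr).
\]
Markov's inequality with $\rho_i=1-\eps\tau/2$ gives
\[
  \Pr[\dim S_i\le r-1-\ell_i-\eps\tau r]\le2e^{-\eps^2\tau^2r/4}\le\tfrac1{200rn}.
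\]
By Lemma~\ref{lem:descent}, item~2 fails with probability at most $\frac1{200r}$.

Given $S$, the point $z^*$ has density proportional to $e^{-\ip cz}$ on $S$, and $0\le\ip cz\le b_0nr$. Consider a coordinate that does not vanish on $S$. By Cramer's rule for $T$, it is at least $3^{-q-1}$ at some vertex $v$ of $S$. On $(1-\vartheta')S+\vartheta'v$ it is at least $\vartheta'3^{-q-1}$. This set has conditional probability at least
\[
  (1-\vartheta')^me^{-\vartheta'b_0nr}\ge1-\vartheta'(m+b_0nr).
\]
Take $1/\vartheta'=200rN(m+b_0nr)$ and $\eta=\vartheta'3^{-q-1}$. Then item~3 fails with probability at most $\frac1{200r}$. Finally, $\frac1{17}-\frac3{200}>\frac1{23}$.
\end{proof}

Assume the three items, and return to the unperturbed $c$. By duality there is $\zeta\in\X$ such that $z^*$ minimizes $c-A^\top\zeta$ over $Q$. This functional is constant on $S$. That determines $\zeta$, because $A(S)$ is full-dimensional. Put
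\[
  \alpha_{ij}=e^{t_i}\Bigl(\max_{j'}(\pi_t^\top\zeta)_{ij'}-(\pi_t^\top\zeta)_{ij}\Bigr)\ge0.
\]
This matrix has the properties in Proposition~\ref{prop:balanced}:
\begin{itemize}
\item Gale duality gives $\sum_ie^{t_i}(\pi_t^\top\zeta)_{ij}u_i=0$. So $\sum_i\alpha_{ij}u_i$ does not depend on $j$.
\item Row $i$ vanishes at the $\dim S_i+1$ vertices of $S_i$. So item~2 bounds its number of nonzero entries.
\item If $\alpha=0$, then $\zeta=0$, because $\pi_t^\top$ is injective and the rows of $\pi_t^\top\zeta$ lie in $H$. Then $z^*$ has cost $0$, contrary to item~1.
\end{itemize}

An approximation of $\zeta$ is not enough, because the entries of $\alpha$ can be arbitrarily small. We find $\zeta$ exactly by fixing variables one at a time, an idea due to Tardos~\cite{tardos}. Item~3 takes the place of her bound on subdeterminants.

\begin{lemma}\label{lem:exact}
Under item~3 of Lemma~\ref{lem:cell}, one can compute $\zeta$ exactly in time $N^{1+\ob+o(1)}\poly(L)$.
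\end{lemma}

\begin{proof}
We maintain a set $I$ of coordinates that vanish in $z^*$, initially empty. Let $E$ be the affine space given by the equations of $Q$, by $Az=x$, and by $z_I=0$. Delete the coordinates in $I$. Let $\Pi$ be the orthogonal projector onto the direction space of $E$. Let $z_0$ be the shortest point of $E$, so that $z^*=z_0+\Pi z^*$ and $\|z_0\|\le2\sqrt N$.

Suppose that $\Pi c=0$. Then linear algebra gives $\zeta'$ such that $c-A^\top\zeta'$ is constant subject to the equations of $Q$ and $z_I=0$. In particular it is constant on $S$, so $\zeta'=\zeta$.

Otherwise let $\bar c=\Pi c/\|\Pi c\|_2$. By duality there is $y^*\ge0$ with $\Pi y^*=\bar c$ and $\ip{y^*}{z^*}=0$. Since $\|z^*\|_\infty\le2$,
\[
  \Theta(y):=\ip y{z_0}+\ip{\bar c}{z^*}+3\|\Pi y-\bar c\|_1\ \ge\ \ip y{z^*}+\|\Pi y-\bar c\|_1.
\]
The function $\Theta$ is convex, with $\Theta(y^*)=0$ and $\Theta(0)\le5\sqrt N$.

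Put $\gamma=\eta/(4N)$, and minimize $\Theta(y)-\gamma\|y\|_1$ over all $y\ge0$ with $\|y\|_1\le5\sqrt N/\gamma$. The minimum is at most $0$: use $y^*$ if it is feasible, and otherwise its largest feasible multiple. The unknown term $\ip{\bar c}{z^*}$ is constant, so Lemma~\ref{lem:lp} finds $y\ge0$ with
\[
  \ip y{z^*}+\|\Pi y-\bar c\|_1\le\gamma\|y\|_1+\gamma/2.
\]
This forces $\|y\|_1\ge\frac12$, since otherwise $\|\Pi y-\bar c\|_1>\frac12$. Hence $\ip y{z^*}\le2\gamma\|y\|_1$. At the largest coordinate of $y$, the entry of $z^*$ is at most $2\gamma N<\eta$, so it is zero. We add this coordinate to $I$ and repeat, at most $N$ times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
The descent has $\poly(r)$ iterations. By Lemma~\ref{lem:draw}, all its estimates are correct with probability at least $1-\delta/2$. In each final attempt we sample within distance $\frac1{200r}$ of $\nu_t$, and hence within $\frac1{100r}$ of $\tilde\nu$. By Lemmas~\ref{lem:cell} and~\ref{lem:exact}, the attempt succeeds with probability at least $\frac1{23r}-\frac1{100r}\ge\frac1{30r}$. We abandon an attempt if $E$ becomes empty or $\|z_0\|>2\sqrt N$. All attempts fail with probability at most $\delta/2$. The time bound follows from Lemmas~\ref{lem:draw} and~\ref{lem:exact}.
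\end{proof}

\section{Crude Centerpoints from Few Samples}\label{sec:crude}

\begin{proposition}\label{prop:crude}
Let $D=d+1$. There is $\beta_0=2^{-O(\sqrt{\log D})}/D$ with the following property. For any list $Y$ of $n$ points in $\R^d$, one can compute a $\beta_0$-centerpoint of $Y$ with probability at least $1-\varphi$ by reading $D^{1+o(1)}\log(2n/\varphi)$ entries of $Y$. The time is $D^{1+\omega+o(1)}\poly(\log(2n/\varphi))$.
\end{proposition}

We rescale the lifts of the points until all leverages are small, and then take a weighted mean as in~\cite{dd}. The difficulty is that weights fitted to a sample need not be flat on the whole list. We show that they can fail only in few directions, and we repair those with a fresh sample.

\subparagraph*{Parameters.}
Let $L=\ln(2nD/\varphi)$, $J=\lceil\sqrt{\log_2D}\rceil+1$, $C_1=10^5$, $\tau_0=1/(CL(2C_1)^J)$, and $N=\lceil4D/\tau_0\rceil$. Give every index mass $\mu_i=N/n$. A \emph{sample} $S$ consists of $N$ independent uniform indices. We write $\Sigma_S(w)=\sum_{i\in S}w_iu_iu_i^\top$, so that $\E\,\Sigma_S(w)=\Sigma(w)$ for fixed $w$.

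A list $(u_i)$ of vectors has \emph{type} $(k,\tau)$ if $\lev(V)\le k+\tau\mu(V)$ for every set $V$ of indices. The lifts of $Y$ have type $(D,\tau_0)$.

A \emph{stage} applied to a list of type $(k,\tau)$ draws a sample $S$. By Lemma~\ref{lem:flat} it computes weights $w^S\le\one$ that are $8\tau$-flat on $S$ and dominate the largest $4\tau$-flat weights on $S$. It puts $M=\Sigma_S(w^S)$ and replaces every $u_i$ by $\sqrt{w_i'}\,u_i$, where
\[
  w'_i=\min\{1,\,8\tau/\|u_i\|_M^2\}.
\]
Only $M$ is stored, and an entry is rescaled when it is read.

\begin{lemma}[Stage]\label{lem:stage}
Let $k\ge1$ and $\tau\le1/(CL)$. With probability at least $1-\varphi/(J+1)$, the new list has type $(k',C_1\tau)$ for an integer $k'=O(\tau Lk)$, and $w'=1$ outside a set of mass at most $k/\tau$.
\end{lemma}

\begin{proof}
Work in the span of the $u_i$, in coordinates with $\Sigma(\one)=I$. Let $w^-=w^{2\tau}$ for the whole list, $M^-=\Sigma(w^-)$, and $V=\{i:w_i^-<1\}$. Lemma~\ref{lem:capped} gives $2\tau\mu(V)\le\lev(V)\le k+\tau\mu(V)$. Hence $\mu(V)\le k/\tau$ and $\tr(I-M^-)\le\lev(V)\le2k$.

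Let $E$ be spanned by the eigenvectors of $M^-$ with eigenvalue below $\frac12$, and write $u^E$ for the projection of $u$ onto $E$. Then $\dim E\le4k$, and $E$ does not depend on $S$.

\emph{Bounds on $M$.}
By matrix Chernoff, $\Sigma_S(w^-)\succeq M^-/2$. So $w^-$ is $4\tau$-flat on $S$. It follows that $w^S\ge w^-$ on $S$, that $M\succeq M^-/2$, and that $w'\ge w^-$ everywhere. This proves the last claim of the lemma.

Matrix Chernoff also gives $\Sigma_S(\hat w)\preceq2I$ for $\hat w_i=\min\{1,24\tau/\|u_i\|^2\}$. Suppose that the largest eigenvalue $\lambda$ of $M$ is at least $3$. Then flatness gives $w^S\le\lambda\hat w/3$, and so $\lambda\le2\lambda/3$, which is impossible. Thus, with $\Sigma'=\Sigma(w')$,
\begin{equation}\label{eq:sandwich}
  M^-/2\preceq M\preceq3I,\qquad M^-\preceq\Sigma'\preceq I.
\end{equation}
Also $w^S\le w'$ on $S$, and the matrices $M$ and $\Sigma'$ have the same range.

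\emph{A uniform bound.}
For positive semidefinite quadratic forms $p,p'$ on $E$, let
\[
  f_i=\frac{p(u_i^E)}{p(u_i^E)+p'(u_i^E)+\tau+\|u_i\|^2}.
\]
We claim that with probability $1-e^{-CL}$, for all $p$ and $p'$,
\begin{equation}\label{eq:uniform}
  \sum_{i\in S}f_i\le2\sum_i\mu_if_i+O(kL).
\end{equation}
Let $a,a'$ be independent complex Gaussian functionals on $E$ with $\E|a|^2=p$ and $\E|a'|^2=p'$. Let $g$ be an independent standard complex Gaussian. Comparing two independent exponential variables shows that $f_i$ is the probability of
\[
  |a(u_i^E)|^2>\bigl|a'(u_i^E)+g\sqrt{\tau+\|u_i\|^2}\bigr|^2.
\]
These are $n$ quadratic inequalities in $O(k)$ real parameters. By Warren's theorem~\cite{warren} they define $(2n)^{O(k)}$ subsets $T$ of $[n]$. Each satisfies $\Pr[|S\cap T|\ge2\mu(T)+y]\le e^{-y}$. A union bound, followed by averaging over $a,a',g$, proves~\eqref{eq:uniform}.

\emph{Few directions fail.}
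Let $k'$ be the number of positive eigenvalues of the form $M-1000\Sigma'$ on $E$. Choose an $M$-orthonormal basis $a_1,\dots,a_{k'}$ of a subspace of $E$ on which this form is positive definite. Let $p(u)=\sum_l\ip{a_l}u^2$. Then
\[
  \sum_{i\in S}w_i'p(u_i)\ge k',\qquad\sum_i\mu_iw_i'p(u_i)\le k'/1000.
\]
Take $p'=\|\cdot\|_M^2$ on $E$. If it has infinite values, \eqref{eq:uniform} still holds, by a limit over $M+\lambda I$.

We have $p(u)\le\|u\|_M^2$. By~\eqref{eq:sandwich}, also $\|u\|^2\le3\|u\|_M^2$ and $\|u-u^E\|_M^2\le4\|u\|^2$. Therefore $p'(u^E)\le26\|u\|_M^2$ and $\|u\|_M^2\le2p'(u^E)+8\|u\|^2$. So the denominator of $f_i$ lies between $\frac18$ and $31$ times $\max\{8\tau,\|u_i\|_M^2\}$. This gives $\tau f_i\le w_i'p(u_i)\le248\tau f_i$. Now~\eqref{eq:uniform} yields $k'/248\le k'/500+O(\tau kL)$, so $k'=O(\tau Lk)$.

\emph{The new type.}
Write a vector as $a=a_1+a_2$, with $a_1\in E$ and $a_2\perp E$. Then $\|a_2\|^2\le2a^\top M^-a\le2a^\top\Sigma'a$. On a subspace of codimension $k'$ we have $a_1^\top Ma_1\le1000a_1^\top\Sigma'a_1$, and there
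\[
  a^\top Ma\le2a_1^\top Ma_1+6\|a_2\|^2\le4000\bigl(a^\top\Sigma'a+\|a_2\|^2\bigr)+6\|a_2\|^2\le12012\,a^\top\Sigma'a.
\]
Diagonalize $M$ in coordinates where $\Sigma'$ is the identity on its range. At most $k'$ eigenvalues exceed $12012$. Their directions contribute at most $k'$ to the leverage of any set. Since $w_i'\|u_i\|_M^2\le8\tau$, the other directions contribute at most $12012\cdot8\tau\le C_1\tau$ to the leverage of each new vector.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crude}]
Run $J$ stages, using $\tau=C_1^j\tau_0$ in stage $j=0,\dots,J-1$. A list of type $(0,\tau)$ also has type $(1,\tau)$. By the choice of $\tau_0$, each stage therefore replaces $k$ by an integer at most $2^{-J}\max\{k,1\}$. Since $2^{J^2}>D$, the final list has $k=0$. That is, all its leverages are at most $\tau=C_1^J\tau_0$. Indices of total mass at most $2D/\tau_0<N$ were rescaled, so some vectors are nonzero.

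Draw one more sample $S$ and let $v=\sum_{i\in S}u_i$. In coordinates with $\Sigma(\one)=I$ we have $v=\sum_i\mu_ic_iu_i$, where $c_i=1+\ip{u_i}{v-\E v}$. The sum $\ip{u_i}v$ has terms bounded by $\tau$ and variance at most $\tau$. By Bernstein's inequality, all $c_i$ lie in $[\frac12,\frac32]$ with probability at least $1-\varphi/(J+1)$. We output the point represented by $v$.

Let $\ip av\ge0$ and $x_i=\ip a{u_i}$. If $a$ vanishes on the span of the list, its halfspace contains all points with $u_i\ne0$, which have mass at least $1/\tau$. Otherwise normalize $a$ so that $\sum_i\mu_ix_i^2=1$. Then $|x_i|\le\sqrt\tau$, and $\ip av\ge0$ gives $\sum_i\mu_ix_i^-\le3\sum_i\mu_ix_i^+$. Hence
\[
  1\le\sqrt\tau\sum_i\mu_i|x_i|\le4\sqrt\tau\sum_i\mu_ix_i^+\le4\tau\,\mu\{i:x_i>0\}.
\]
The quality is thus at least $1/(4\tau N)\ge C_1^{-J}/(20D)=:\beta_0$. We read $(J+1)N$ entries, and Lemma~\ref{lem:flat} dominates the time.
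\end{proof}

\section{Putting Things Together}\label{sec:together}

Now $n=|P|$ again, and a closed halfspace is bad if it contains fewer than $\frac{1-\eps}{d+1}n$ points of~$P$.

\begin{lemma}[Gate]\label{lem:gate}
Let $\delta\in(0,\frac12)$. In time $d^{3/2+\ob+o(1)}\poly(\frac1\eps,\log\frac1\delta)$ one can generate a random point $z$ such that $\Pr[z\in h]\le\delta$ for every bad halfspace $h$.
\end{lemma}

\begin{proof}
Let $k=\lceil C\eps^{-2}\ln(1/\delta)\rceil$ and $\eps'=\eps/20$. Draw $k(d+1)$ independent uniform points of $P$ and lift them. By Lemma~\ref{lem:capped}, their largest $\frac{1+\eps'}k$-flat weights are not all zero. So Lemma~\ref{lem:flat} gives nonzero $\tau$-flat weights $w$, where $\tau=(1+\eps')^2/k$.

Discard the lifts of weight zero and scale the others by $\sqrt{w_i}$. Apply Proposition~\ref{prop:balanced} in their span, with accuracy $\eps'$. Let $z$ be the point represented by the common value of $\sum_i\alpha_{ij}u_i$. Run both subroutines with failure probability $\delta/3$, and return any point of $P$ if no answer is found.

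Suppose that both subroutines succeed. A halfspace containing $z$ then contains a sample point from the support of each of the $r$ columns of $\alpha$. Each sample point belongs to at most $(1+4\eps')\tau r$ of these supports. So the halfspace contains at least
\[
  \frac k{(1+4\eps')(1+\eps')^2}\ge(1-\eps/2)k
\]
sample points. A fixed bad halfspace contains at most $(1-\eps)k$ sample points in expectation. By a Chernoff bound, it contains $(1-\eps/2)k$ or more with probability at most $\delta/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta_0$ be as in Proposition~\ref{prop:crude}, and let $\delta=\beta_0/2$. Let $Y$ be a list of
\[
  \Bigl\lceil\frac C\delta\Bigl(d\ln\frac1\delta+\ln\frac1\varphi\Bigr)\Bigr\rceil
\]
independent outputs of the gate. Halfspaces have VC-dimension $d+1$. By the relative approximation theorem~\cite{lls}, with probability at least $1-\varphi/2$ every halfspace of probability at most $\delta$ contains at most $\frac32\delta|Y|$ entries of $Y$. By Lemma~\ref{lem:gate}, every bad halfspace then contains fewer than $\beta_0|Y|$ entries.

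Apply Proposition~\ref{prop:crude} to $Y$ with failure probability $\varphi/2$. The resulting $\beta_0$-centerpoint of $Y$ lies in no bad halfspace. It is therefore a $\frac{1-\eps}{d+1}$-centerpoint of $P$.

We generate an entry of $Y$ only when it is first read. This takes $d^{1+o(1)}\log\frac1\varphi$ gates, each of time $d^{3/2+\ob+o(1)}\poly(1/\eps)$. The remaining time in Proposition~\ref{prop:crude} is within the stated bound.
\end{proof}

\end{document}
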